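# Recovering a coadjoint orbit by cancelling leading symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baklouti, Dhieb and Manchon attach a module over the deformed enveloping algebra to a polarized coadjoint orbit. They compute its characteristic variety and show that, for nilpotent Lie algebras, its Poisson characteristic variety is the orbit. Their proof rests on Pedersen's description of the infinitesimal kernels of irreducible unitary representations. We give a short elementary proof that uses no classification or structure theory of representations. A separate supplement shows that, for every real Lie algebra and every real polarization, the Poisson characteristic variety is the Zariski closure of the orbit.

## 1. Statement and background

Let $\mathfrak g$ be a real Lie algebra of dimension $n$, and $G$ its simply connected group. Let $f\in\mathfrak g^*$, and let $\Omega=Gf$ be its coadjoint orbit, of dimension $2m$. Let $\mathfrak h$ be a real polarization at $f$, that is, a subalgebra of codimension $m$ with $f([\mathfrak h,\mathfrak h])=0$. Put

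$$A=S(\mathfrak g_{\mathbb C}),\qquad U=T(\mathfrak g_{\mathbb C})[\nu]\,/\,(XY-YX-\nu[X,Y]).$$

By the Poincaré–Birkhoff–Witt theorem (PBW), $U$ is free over $\mathbb C[\nu]$ and $U/\nu U=A$. The $\nu$-adic completion $\mathcal A$ of $U$ is the deformed algebra of [BDM]. Write $u\mapsto\bar u$ for the reduction $\mathcal A\to A$, and $I(S)\subset A$ for the ideal of a set $S\subset\mathfrak g^*$.

To these data one attaches an $\mathcal A$-module $\mathcal M$, whose definition is recalled in §2. Its *characteristic variety* $V(\mathcal M)$ is the zero set of $\operatorname{Ann}_A(\mathcal M/\nu\mathcal M)$. Its *Poisson characteristic variety* $V\!A(\mathcal M)$ is the zero set of

$$J=\{\bar u : u\in\mathcal A,\ u\mathcal M=0\}.$$

**Theorem A.**

1. $\operatorname{Ann}_A(\mathcal M/\nu\mathcal M)=I(f+\mathfrak h^\perp)$, so $V(\mathcal M)=f+\mathfrak h^\perp$.
2. If $\mathfrak g$ is nilpotent, then $J=I(\Omega)$ and $V\!A(\mathcal M)=\Omega$.

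The equalities of varieties refer to real points. The complex points are $f+\mathfrak h_{\mathbb C}^\perp$ and $G_{\mathbb C}f$ respectively.

**Previous work.** Theorem A is the main result of Baklouti, Dhieb and Manchon [BDM, Theorems IV.3.1 and IV.4.1], where part 1 is stated for exponential $\mathfrak g$. Theirs is the only earlier proof I know.

The difficult point is the inclusion $I(\Omega)\subset J$: every equation of the orbit must be deformed into an element that kills $\mathcal M$. For this, [BDM] invokes Pedersen's explicit generators for the infinitesimal kernel of an irreducible unitary representation [P1, Theorem 2.3.2]. Godfrey [G] had earlier constructed generators inductively. Pedersen's theorem is applied to a family of unitary representations, built from his global Darboux coordinates [P2]. A theory of weakly convergent modules then links that family to $\mathcal M$.

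**What is new.** We prove $I(\Omega)\subset J$ without finding generators of any ideal. Lift an equation of $\Omega$ to $U$ in any way. The leading term of its action is a function on $\Omega$ on which $\mathfrak g$ acts nilpotently. By Taylor's formula this function is a polynomial, so we can subtract it and repeat.

The proof uses only calculus, PBW, and the fact that a simply connected nilpotent group has global exponential coordinates with polynomial multiplication. It does not use Pedersen's theorems, irreducibility, the Pukanszky condition, or convergence at nonzero values of $\nu$. It does not recover Pedersen's explicit generators, which the theorem does not require. The two easy steps, part 1 and $J\subset I(\Omega)$, follow the ideas of [BDM] and are proved here in full.

One further argument gives a result beyond [BDM].

**Theorem B.** For arbitrary $\mathfrak g$ there is $r\ge0$ with $I(\Omega)^{r+1}\subset J\subset I(\Omega)$. Hence $V\!A(\mathcal M)$ is the Zariski closure of $\Omega$.

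For exponential groups, the last assertion is the *Zariski closure conjecture*; see [B1] for the statement and special cases. Baklouti announced a solution for exponential groups in a 2025 lecture [B2]. I have not seen that proof and claim no priority for that case. Theorem B is proved in §5 and is not used for Theorem A.

## 2. The module and its leading symbols

View $X\in\mathfrak g$ as a function on $\Omega$, with $\{X,Y\}=[X,Y]$. Its Hamiltonian field is

$$H_Xw(l)=\{X,w\}(l)=\tfrac{d}{ds}\big|_{s=0}\,w(\exp(-sX)\,l).$$

On $U$ and $\mathcal A$ put $\operatorname{ad}_Xu=\nu^{-1}(Xu-uX)$. This derivation extends $\operatorname{ad}X$ and induces $H_X$ on $A$. The adjoint actions of $G$ on $U$ and $A$ are locally finite, so their $\mathfrak g$-stable subspaces are $G$-stable.

### The module

An *adapted chart* is a system of Darboux coordinates $(q,p)$ on $\Omega$ near $f$, with $\{p_j,q_k\}=\delta_{jk}$ and $q(f)=0$, such that:

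- the slice $q=0$ lies in $f+\mathfrak h^\perp$;
- each $X\in\mathfrak g$ has the form $X=\sum_j a_{X,j}(q)\,p_j+b_X(q)$.

The module of [BDM, §IV.2] is defined from such a chart. We allow any adapted chart, and construct one directly in §4.

Put $\xi_X=\sum_j a_{X,j}\,\partial_{q_j}$. Fix a compact set $K\subset\mathbb R^m$ with nonempty interior, and let $C_K^\infty$ be the space of smooth functions of $t\in\mathbb R^m$ supported in $K$. The module is $\mathcal M=C_K^\infty[[\nu]]$, with

$$\pi_\nu(X)=\sum_j a_{X,j}(-i\nu t)\,i\partial_{t_j}+b_X(-i\nu t)+\tfrac\nu2(\operatorname{div}\xi_X)(-i\nu t).\tag{1}$$

The coefficients are expanded as Taylor series in $\nu$. This is formula (IV.2.7) of [BDM]. We now rewrite it in the variable $q=-i\nu t$, which also shows that it defines a module.

Let $\mathcal D$ be the algebra of finite sums

$$D=\sum_{k,\alpha}\nu^k c_{k\alpha}(q)\,(\nu\partial_q)^\alpha,$$

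where the $c_{k\alpha}$ are germs at $0$ of smooth complex functions. It acts on $\mathcal M$ by $c(q)\mapsto c(-i\nu t)$ and $\nu\partial_{q_j}\mapsto i\partial_{t_j}$. Formula (1) is the action of

$$\Phi(X)=\nu\xi_X+b_X+\tfrac\nu2\operatorname{div}\xi_X\in\mathcal D.$$

The identity $\{X,Y\}=[X,Y]$ says that

$$[\xi_X,\xi_Y]=\xi_{[X,Y]},\qquad \xi_Xb_Y-\xi_Yb_X=b_{[X,Y]}.\tag{2}$$

Since $\operatorname{div}[\xi,\eta]=\xi\operatorname{div}\eta-\eta\operatorname{div}\xi$, we get $[\Phi(X),\Phi(Y)]=\nu\Phi([X,Y])$. Thus $\Phi$ extends to a homomorphism $U\to\mathcal D$. The resulting action of $U$ on $\mathcal M$ extends $\nu$-adically to $\mathcal A$.

### Leading symbols

Define $\sigma(D)=\sum_\alpha c_{0\alpha}(q)p^\alpha$, viewed as a germ at $f$ of a function on $\Omega$. The map $\sigma$ has kernel $\nu\mathcal D$. By the Leibniz rule, it is multiplicative and satisfies

$$\sigma(\nu^{-1}[D,D'])=\{\sigma D,\sigma D'\}.$$

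Put

$$U_k=\Phi^{-1}(\nu^k\mathcal D),\qquad \sigma_k(u)=\sigma(\nu^{-k}\Phi(u))\quad(u\in U_k).$$

The definitions give

$$\sigma_0(u)=\bar u|_\Omega,\qquad \ker\sigma_k=U_{k+1},\qquad \sigma_{k+1}(\nu u)=\sigma_k(u),\qquad U_k\mathcal M\subset\nu^k\mathcal M.\tag{3}$$

The commutator rule shows that $U_k$ is stable under $\operatorname{ad}_X$, and that

$$\sigma_k(\operatorname{ad}_Xu)=H_X\,\sigma_k(u).\tag{4}$$

## 3. Proof of Theorem A

### Part 1

Define an affine map $\ell:\mathbb R^m\to\mathfrak g^*$ by

$$\ell(p)(X)=\sum_j a_{X,j}(0)p_j+b_X(0).$$

On an open set it parametrizes the slice $q=0$. So it is injective with image in $f+\mathfrak h^\perp$, and by dimension it is a bijection onto $f+\mathfrak h^\perp$.

By (1), a polynomial $Q\in A$ acts on $\mathcal M/\nu\mathcal M=C_K^\infty$ as the constant coefficient operator $(Q\circ\ell)(i\partial_t)$. This operator vanishes exactly when $Q\circ\ell=0$: test it on functions equal to $e^{-ip\cdot t}$ near an interior point of $K$. This proves part 1.

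### The inclusion $J\subset I(\Omega)$

Here $\mathfrak g$ is arbitrary. Since $\nu$ acts injectively on $\mathcal M$, the annihilator of $\mathcal M$ is stable under every $\operatorname{ad}_X$. Hence $J$ is $G$-stable. Its elements vanish at $f$ by part 1, so they vanish on $\Omega$.

### Two facts about nilpotent orbits

For the rest of this section $\mathfrak g$ is nilpotent. Choose a basis $X_1,\dots,X_n$ such that the spaces $\mathfrak g_j=\operatorname{span}(X_1,\dots,X_j)$ satisfy $[\mathfrak g,\mathfrak g_j]\subset\mathfrak g_{j-1}$.

The first lemma is a form of the classical Chevalley–Rosenlicht parametrization of unipotent orbits (see [CG, §3.1]). We prove it by moving a point to $f$ one coordinate at a time.

**Lemma 1.** There is a polynomial map $\Gamma:\mathfrak g^*\to\mathfrak g$ such that $\Gamma(f)=0$ and $l=\exp(-\Gamma(l))f$ for all $l\in\Omega$.

*Proof.* Put $\Omega_j=\Omega\cap(f+\mathfrak g_j^\perp)$, so that $\Omega_0=\Omega$ and $\Omega_n=\{f\}$. We find $Y_j\in\mathfrak g$ such that the polynomial map

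$$T_j(l)=\exp\big((f-l)(X_j)\,Y_j\big)\,l$$

sends $\Omega_{j-1}$ into $\Omega_j$.

If $\Omega_{j-1}=\Omega_j$, take $Y_j=0$. Otherwise choose $Y$ with $\exp(Y)f\in\Omega_{j-1}\setminus\Omega_j$. The infinitesimal coadjoint action of $Y$ sends each $\mathfrak g_{k-1}^\perp$ into $\mathfrak g_k^\perp$. Therefore $Yf$ and

$$\exp(Y)f-f=Yf+\tfrac12Y(Yf)+\cdots$$

have the same first nonzero coordinate. So a multiple $Y_j$ of $Y$ satisfies $Y_jf\in\mathfrak g_{j-1}^\perp$ and $(Y_jf)(X_j)=1$. For $l\in\Omega_{j-1}$ we then have

$$\exp(sY_j)\,l\equiv l+sY_jf\pmod{\mathfrak g_j^\perp},$$

which gives $T_j(l)\in\Omega_j$.

Since the group law is polynomial, multiplying the $n$ exponentials gives $T_n\cdots T_1(l)=\exp(\Gamma(l))\,l$ with $\Gamma$ polynomial and $\Gamma(f)=0$. For $l\in\Omega$ the left side is $f$. ∎

Thus $\Omega$ is the real solution set of the polynomial equations $l=\exp(-\Gamma(l))f$, and so it is the real zero set of $I(\Omega)$. The same equations show that the complex zeros lie in $G_{\mathbb C}f$. Conversely, a polynomial identity $Q(\exp(X)f)=0$ extends from real to complex $X$, so the complex zero set equals $G_{\mathbb C}f$.

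**Lemma 2.** Let $w$ be a germ at $f$ of a smooth function on $\Omega$. If there is $N$ with $H_X^Nw=0$ for all $X\in\mathfrak g$, then $w$ is the germ of an element of $A$.

*Proof.* As $H_X^Nw$ is polynomial in $X$, it vanishes on one neighbourhood of $f$ for all $X$. For $l\in\Omega$ near $f$, the vector $\Gamma(l)$ is small. Taylor's formula for $s\mapsto w(\exp(-s\Gamma(l))f)$ on $[0,1]$ gives

$$w(l)=\sum_{k<N}\frac1{k!}\big(H_{\Gamma(l)}^k w\big)(f).$$

The right side is polynomial in $\Gamma(l)$, hence in $l$. ∎

### The inclusion $I(\Omega)\subset J$

Let $Q\in I(\Omega)$, and choose $u_1\in U$ with $\bar u_1=Q$. By (3), $u_1\in U_1$.

Suppose $u_k\in U_k$ has been constructed. There is $N$ with $\operatorname{ad}_X^Nu_k=0$ for all $X$, because $\operatorname{ad}_X$ lowers the sum of the indices in a monomial $X_{j_1}\cdots X_{j_s}$. By (4), $H_X^N\sigma_k(u_k)=0$. Lemma 2 gives $v_k\in U$ with $\sigma_k(u_k)=\sigma_0(v_k)$. By (3),

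$$u_{k+1}:=u_k-\nu^kv_k\in U_{k+1}.$$

The sequence $(u_k)$ converges $\nu$-adically to some $u\in\mathcal A$ with $\bar u=Q$. For every $k$ we have $u\in U_k+\nu^k\mathcal A$, so $u\mathcal M\subset\nu^k\mathcal M$. Hence $u\mathcal M=0$ and $Q\in J$. This proves Theorem A. ∎

## 4. Adapted charts exist

The proof above applies as it stands to the module of [BDM]. The following standard local construction shows that the existence of the module does not require [P2] either.

Let $W_1,\dots,W_m$ span a complement of $\mathfrak h$. Consider the germs $\varphi$ at $1\in G$ that satisfy

$$\varphi(g\exp Y)=e^{-f(Y)}\varphi(g)\qquad\text{for small }Y\in\mathfrak h.$$

Since $f|_{\mathfrak h}$ is a character, restriction to the transversal $\exp(\sum q_jW_j)$ identifies them with all smooth germs in $q$. Infinitesimal left translation represents $\mathfrak g$ on these germs by real first order operators $\sum_j a_{X,j}\partial_{q_j}+b_X$. These therefore satisfy (2).

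Define $\mu(q,p)\in\mathfrak g^*$ by its components $\mu_X=\sum_j a_{X,j}(q)p_j+b_X(q)$. By (2), $\{\mu_X,\mu_Y\}=\mu_{[X,Y]}$. Evaluating the operators at $1\in G$ gives

$$\mu_Y(0,p)=f(Y)\quad(Y\in\mathfrak h),\qquad \mu_{W_j}(0,p)=-p_j.$$

So $\mu(0,\cdot)$ parametrizes $f+\mathfrak h^\perp$. Let $z=(0,p_0)$ be the point with $\mu(z)=f$.

The form $\{\mu_X,\mu_Y\}(z)=f([X,Y])$ has rank $2m$. Hence $\mu$ is an immersion at $z$, and the Hamiltonian flows of the $\mu_X$ starting at $z$ fill a neighbourhood of $z$. Since $\mu$ carries these flows to coadjoint flows, it is a Poisson diffeomorphism from a neighbourhood of $z$ onto a neighbourhood of $f$ in $\Omega$. Its inverse is an adapted chart.

Finally, when $\nu$ is treated as purely imaginary, integration by parts shows that the operators (1) are symmetric for the $L^2$ product. So $\mathcal M$ is strongly unitary in the sense of [BDM]. Nilpotent Lie algebras have real polarizations at every point [CG, §1.3]. We therefore also recover the statement that every coadjoint orbit of a nilpotent group is the Poisson characteristic variety of a strongly unitary module.

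## 5. Supplement: proof of Theorem B

Now $\mathfrak g$ is arbitrary. We use one additional standard result, Serre's finiteness theorem [H, Theorem II.5.19]:

> If $Z$ is a closed algebraic subset of $\mathbb P^N\times\mathfrak g_{\mathbb C}^*$, then its ring $\mathbb C[Z]$ of global regular functions is a finitely generated $A$-module.

The idea of obtaining finiteness from a proper moment map comes from the work of Borho–Brylinski [BB] and Knop [K] on reductive groups.

### Step 1. Reduction to a chain condition

By (3) and the multiplicativity of $\sigma$, the spaces $R_k=\sigma_k(U_k)$ form an increasing chain of $A$-modules. Suppose that $R_k=R_r$ for all $k\ge r$.

Since $U_1^{r+1}\subset U_{r+1}$, each $Q\in I(\Omega)^{r+1}$ has a lift $u_{r+1}\in U_{r+1}$. Given $u_k\in U_k$ with $k>r$, choose $v_k\in U_r$ with $\sigma_r(v_k)=\sigma_k(u_k)$, and put

$$u_{k+1}=u_k-\nu^{k-r}v_k\in U_{k+1}.$$

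As in §3, the limit lifts $Q$ and kills $\mathcal M$. Thus $I(\Omega)^{r+1}\subset J$, and we already know that $J\subset I(\Omega)$.

Since $A$ is Noetherian, it remains to place all the $R_k$ in one finitely generated $A$-module.

### Step 2. An algebraic formula for leading symbols

Put $d=\dim\mathfrak h$. Let $\mathcal B$ be the variety of ordered bases $E=(E_1,\dots,E_n)$ of $\mathfrak g_{\mathbb C}$. Let $\mathcal B_{\mathfrak h}$ consist of those whose first $d$ vectors span $\mathfrak h_{\mathbb C}$. With $(E_j^*)$ the dual basis, put

$$\tau_E(X)=-\tfrac12\sum_{j>d}E_j^*([X,E_j]).$$

Given $u\in U$, $E\in\mathcal B$ and $l\in\mathfrak g^*_{\mathbb C}$, expand $u$ in the ordered monomials $E_1^{\alpha_1}\cdots E_n^{\alpha_n}$ and substitute

$$E_j\mapsto l(E_j)+\nu\tau_E(E_j)\quad(j\le d),\qquad E_j\mapsto l(E_j)\quad(j>d).$$

Let $\lambda_k(u;E,l)$ be the coefficient of $\nu^k$ in the result. For fixed $u$, it is a regular function on $\mathcal B\times\mathfrak g^*_{\mathbb C}$. Indeed, the expansion uses only the coordinates of fixed vectors and the structure constants in the basis $E$. The construction is equivariant: $\lambda_k(gu;gE,gl)=\lambda_k(u;E,l)$ for $g\in G$.

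We claim that

$$\lambda_k(u;E,f)=\sigma_k(u)(f)\qquad(u\in U_k,\ E\in\mathcal B_{\mathfrak h}).\tag{5}$$

Let $\mathcal N\subset\mathcal D$ be the right ideal of operators whose coefficients all vanish at $q=0$. Identify the $\mathbb C[\nu]$-module $\mathcal D/\mathcal N$ with $\mathbb C[p,\nu]$ by $D\mapsto\sum\nu^kc_{k\alpha}(0)p^\alpha$.

Since $\ell$ is a bijection onto $f+\mathfrak h^\perp$, the map $X\mapsto\xi_X(0)$ identifies $\mathfrak g/\mathfrak h$ with $\mathbb R^m$, and $b_Y(0)=f(Y)$ for $Y\in\mathfrak h$. For such $Y$, (2) gives $\xi_{[Y,X]}(0)=-d\xi_Y(0)\,\xi_X(0)$. Hence $\operatorname{div}\xi_Y(0)=-\operatorname{tr}_{\mathfrak g/\mathfrak h}\operatorname{ad}Y$, and so

$$\Phi(E_j)\equiv f(E_j)+\nu\tau_E(E_j)\pmod{\mathcal N}\qquad(j\le d).$$

The vectors $E_1,\dots,E_d$ stand on the left in each ordered monomial. Substituting these scalars for them therefore leaves $\Phi(u)$ unchanged modulo $\mathcal N$. It turns $u$ into $\sum_s\nu^sQ_s$, where each $Q_s$ is an ordered polynomial in $E_{d+1},\dots,E_n$.

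If $Q_0=\dots=Q_{s-1}=0$, the class of $\Phi(u)$ in $\mathbb C[p,\nu]$ is thus

$$\nu^sQ_s(\ell(p))+O(\nu^{s+1}).$$

Because $u\in U_k$, this class also equals $\nu^k\sigma_k(u)(0,p)+O(\nu^{k+1})$. Now $E_{d+1},\dots,E_n$ are affine coordinates on $f+\mathfrak h^\perp_{\mathbb C}$, so $Q_s\circ\ell=0$ forces $Q_s=0$. Inductively, $Q_s=0$ for $s<k$, and $Q_k(\ell(p))=\sigma_k(u)(0,p)$. Evaluating at $f$ proves (5).

The space $U_k$ is $G$-stable, so (5) and equivariance give

$$\lambda_k(u;gE,gf)=\sigma_k(g^{-1}u)(f)\qquad(u\in U_k,\ g\in G,\ E\in\mathcal B_{\mathfrak h}).\tag{6}$$

For $g$ near $1$, the right side equals $\sigma_k(u)(gf)$. Indeed, for $v\in U_k$, the function $s\mapsto\sigma_k(\exp(sX)v)(\exp(sX)f)$ has derivative zero by (4).

### Step 3. Finiteness

Let $\widetilde Z\subset\mathcal B\times\mathfrak g^*_{\mathbb C}$ be the Zariski closure of

$$\{(gE,gf):g\in G,\ E\in\mathcal B_{\mathfrak h}\}.$$

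Let $P\subset GL_n(\mathbb C)$ be the group of changes of basis that preserve the span of the first $d$ vectors. The displayed set is $P$-stable. For $u\in U_k$, the function $\lambda_k(u;\cdot,\cdot)$ is $P$-invariant on it, since the right side of (6) does not depend on $E$. Both properties pass to $\widetilde Z$.

The map $\mathcal B\to\operatorname{Gr}_d(\mathfrak g_{\mathbb C})$ is a Zariski locally trivial principal $P$-bundle. Hence $Z=\widetilde Z/P$ is closed in $\operatorname{Gr}_d(\mathfrak g_{\mathbb C})\times\mathfrak g^*_{\mathbb C}$, and $\lambda_k(u;\cdot,\cdot)$ descends to some $F\in\mathbb C[Z]$. By Step 2,

$$\sigma_k(u)(gf)=F(g\mathfrak h_{\mathbb C},gf)\qquad\text{for } g \text{ near } 1.$$

Pullback along $g\mapsto gf$ embeds germs on $\Omega$ at $f$ into germs on $G$ at $1$. Under this embedding, every $R_k$ lies in the image of the $A$-linear map

$$\mathbb C[Z]\ni F\longmapsto\big(g\mapsto F(g\mathfrak h_{\mathbb C},gf)\big).$$

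The Grassmannian is projective, so this image is finitely generated by Serre's theorem. The chain $(R_k)$ therefore stabilizes, and Step 1 proves Theorem B. ∎
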